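# On Cartesian Closure for Generalized Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistone extends the Euclidean metric to all simple types through two categories of valuation spaces, and states that both are cartesian closed. We give a short proof of cartesian closure, which rests on one rearrangement of joins. The printed definitions need two corrections, and finite counterexamples show that the statement fails without them. With these corrections, we recover the lifting of the Euclidean metric to a partial metric and to a metric at every type.

## 1 Introduction

A program metric measures the error made when one program is replaced by another. To cover the simply typed λ-calculus, the spaces involved should form a cartesian closed category. Pistone [8] approaches this problem by letting the algebra of distances vary with the type, and by pairing each function with a bound on how it propagates errors.

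The central result of that approach is [8, Theorem 5.4]: the categories $\mathsf p\mathbf V$ and $\mathbf V$ of valuation spaces are cartesian closed. The argument starts from an exponential for arbitrary quantitative relations, and shows that it preserves symmetry and transitivity. It then builds a second exponential for reflexive relations from a Heyting residual, and transports valuations along both constructions.

Our first contribution is to replace these steps by two observations. If a function is measured by the diameters of the images of balls, then measuring commutes exactly with currying. Moreover, every complete lattice carries an injective valuation, so no valuation has to be transported. The whole proof occupies Sections 3.1 and 3.2.

Our second contribution concerns the statement. **As printed it is false, and we prove it with two corrections.**

- Two inequivalent separation axioms appear in [8, §3.2]. We prove closure under the one labelled PMS3, and also without separation. Under the other one, $\mathsf p\mathbf V$ is not cartesian closed.
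- In $\mathbf V$, the lattice-valued distance must vanish on the diagonal, and this prevents cartesian closure. We prove closure for the category $\mathbf V'$ obtained by dropping that requirement. Metrics with zero self-distance are still obtained at every type, by the formula proposed in [8].

**Outline.** Section 2 gives the definitions, and Section 3 the proof and the counterexamples. Sections 4 and 5 are not needed for the proof. They treat the Euclidean metric, the necessity of the ultra-metric law, and the locally Lipschitz category of [8].

## 2 Generalized Metric Spaces

In this section we fix the categories under study. Smaller distances mean closer points. A *quantale* is a complete lattice with a commutative monoid operation $+$ that preserves meets in each variable and has unit $0=\bot$. We write $\alpha\ominus\beta$ for the least $\delta$ with $\alpha\le\beta+\delta$. A *locale* is a quantale in which $+$ is $\vee$.

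### 2.1 Relations and Ultra-metrics

A *quantitative logical relation* (QLR) is a triple $(X,L,a)$, with $L$ a complete lattice and $a:X\times X\to L$. Its balls are $B(x,\alpha)=\{y\mid a(x,y)\le\alpha\}$. A *map* $(X,L,a)\to(Y,M,b)$ is a pair of functions $f:X\to Y$ and $\varphi:X\times L\to M$ such that
$$y\in B(x,\alpha)\ \Longrightarrow\ b(fx,fy)\le\varphi(x,\alpha).$$
Its composite with $(g,\psi)$ is $(gf,\ (x,\alpha)\mapsto\psi(fx,\varphi(x,\alpha)))$. The terminal object $1$ has one point and a one-element lattice. Products are taken coordinatewise, so that
$$B((z,x),(\gamma,\alpha))=B(z,\gamma)\times B(x,\alpha).\tag{1}$$

**Definition 2.1.** An *ultra-space* is a QLR satisfying
$$a(x,y)=a(y,x),\qquad a(x,z)\le a(x,y)\vee a(y,z).$$

Taking $z=x$ gives $a(x,x)\le a(x,y)$, so *a non-empty ball contains its centre*. Ultra-spaces are the symmetric partial ultra-metric spaces of [8]. The two separation axioms are
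$$a(x,y)\le a(x,x)\ \Rightarrow\ x=y,\tag{S}$$
$$a(x,y)=a(x,x)=a(y,y)\ \Rightarrow\ x=y.\tag{S$_0$}$$
Axiom (S) is PMS3 of [8].

We write $\mathbf U$ for the category of ultra-spaces satisfying (S). The proof of Theorem 3.4 works unchanged if (S) is omitted, or if all lattices of distances are required to be locales. Each of these classes contains $1$ and is closed under products.

### 2.2 Valuation Spaces

Let $L$ be a complete lattice and $Q$ a quantale. A *valuation* is a monotone $F:L\to Q$ such that
$$F(\alpha\vee\beta)\le F\alpha+(F\beta\ominus F(\alpha\wedge\beta))\qquad\text{whenever }\alpha\wedge\beta\ne\bot .$$
A *dual valuation* is a monotone $G:L^{\mathrm{op}}\times L\to Q$ such that
$$G(\alpha,\alpha)=0,\qquad G(\alpha,\beta\vee\gamma)\le G(\alpha,\beta)+G(\beta\wedge\gamma,\gamma).$$
The quotient $L_F$ identifies comparable $\alpha,\beta$ with $F\alpha=F\beta$. The quotient $L_G$ identifies comparable $\alpha,\beta$ with $G(\alpha,\alpha\vee\beta)=G(\beta,\alpha\vee\beta)=0$.

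**Definition 2.2.** An object of $\mathsf p\mathbf V$ is a valuation $F$ together with an object $(X,L_F,a)$ of $\mathbf U$. An object of $\mathbf V'$ is a dual valuation $G$ together with an object $(X,L_G,a)$ of $\mathbf U$. In both categories, the maps are those of the underlying ultra-spaces.

The category $\mathbf V$ of [8] is the full subcategory of $\mathbf V'$ on the objects with $a(x,x)=\bot$ for all $x$.

## 3 Cartesian Closure

In this section we construct exponentials in $\mathbf U$ and transfer them to valuation spaces. We then show that neither correction can be omitted.

### 3.1 The Exponential

Let $(X,L,a)$ and $(Y,M,b)$ be ultra-spaces. For arbitrary functions $f,g:X\to Y$, define $d(f,g)\in M^{X\times L}$ by
$$d(f,g)(x,\alpha)=\bigvee_{y,y'\in B(x,\alpha)}b(fy,gy'),\tag{2}$$
and put $\mathsf Df=d(f,f)$.

**Lemma 3.1.** *A pair $(f,\varphi)$ is a map if and only if $\mathsf Df\le\varphi$.*

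*Proof.* Let $y,y'\in B(x,\alpha)$. If $(f,\varphi)$ is a map, then
$$b(fy,fy')\le b(fx,fy)\vee b(fx,fy')\le\varphi(x,\alpha).$$
Conversely, the ball also contains $x$, so $b(fx,fy)\le\mathsf Df(x,\alpha)$. ∎

**Proposition 3.2.** *The category $\mathbf U$ is cartesian closed, with exponential $(Y^X,M^{X\times L},d)$.*

*Proof.* Formula (2) is symmetric in $f$ and $g$. Taking joins in
$$b(fy,hy')\le b(fy,gy)\vee b(gy,hy')$$
gives $d(f,h)\le d(f,g)\vee d(g,h)$. Under (S) we have $B(x,a(x,x))=\{x\}$, hence
$$d(f,g)(x,a(x,x))=b(fx,gx).\tag{3}$$
So (S) passes from $Y$ to $Y^X$.

Let $\lambda$ denote the currying of functions, and let $h:Z\times X\to Y$. By (1),
$$\mathsf D(\lambda h)(z,\gamma)(x,\alpha)=\bigvee_{w,w'\in B(z,\gamma)}\ \bigvee_{y,y'\in B(x,\alpha)}b(h(w,y),h(w',y'))=\mathsf Dh((z,x),(\gamma,\alpha)).$$
Put $(\lambda\theta)(z,\gamma)(x,\alpha)=\theta((z,x),(\gamma,\alpha))$. The identity above says that $\mathsf Dh\le\theta$ if and only if $\mathsf D(\lambda h)\le\lambda\theta$. By Lemma 3.1, $(h,\theta)\mapsto(\lambda h,\lambda\theta)$ is a bijection between maps $Z\times X\to Y$ and maps $Z\to Y^X$.

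This bijection is natural in $Z$. On both sides, precomposing with $(k,\kappa)$ substitutes $kz$ for $z$ and $\kappa(z,\gamma)$ for $\gamma$. ∎

### 3.2 Adding Valuations

**Lemma 3.3.** *Every complete lattice $L$ has a valuation $F$ and a dual valuation $G$ with $L_F=L_G=L$.*

*Proof.* Take the quantale $(\wp(L),\subseteq,\cup,\emptyset)$, in which $\ominus$ is set difference, and put
$$F\alpha=\{\xi\in L\mid\alpha\not\le\xi\},\qquad G(\alpha,\beta)=F\beta\setminus F\alpha .$$
The function $F$ turns joins into unions. It is injective, because $\alpha$ is the least element outside $F\alpha$. Since $F(\beta\wedge\gamma)\subseteq F\beta$, we have
$$F(\beta\vee\gamma)=F\beta\cup(F\gamma\setminus F(\beta\wedge\gamma)).$$
This is the valuation law. Removing $F\alpha$ from both sides gives the inequality required of $G$. Finally, $G(\alpha,\alpha\vee\beta)=G(\beta,\alpha\vee\beta)=\emptyset$ forces $F\alpha=F\beta$, so both quotients are trivial. ∎

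**Theorem 3.4.** *The categories $\mathsf p\mathbf V$ and $\mathbf V'$ are cartesian closed.*

*Proof.* Their forgetful functors to $\mathbf U$ are full and faithful by definition, and surjective on objects by Lemma 3.3. So they are equivalences, and Proposition 3.2 applies. ∎

**Remark 3.1.** On ultra-spaces, (2) equals the distance used in [8],
$$d^{\mathbf Q}(f,g)(x,\alpha)=\bigvee_{y\in B(x,\alpha)}b(fx,gy)\vee b(fx,fy).$$
This follows from $b(fy,gy')\le b(fx,fy)\vee b(fx,gy')$ and $b(fx,fy)\le b(fx,gy)\vee b(fy,gy)$. Valuation spaces over the same ultra-space are isomorphic. So the exponential may also carry the pointwise valuation of [8], whenever that makes it an object.

**Remark 3.2.** The same rearrangement gives closure without the ultra-space axioms. In the category of all QLR, use $\bigvee_{y\in B(x,\alpha)}b(fx,gy)$ in place of (2). Lemma 3.1 then holds by definition. In the full subcategory where $a(x,x)\le a(x,y)$, use $d^{\mathbf Q}$. Its extra terms already occur in the join, since $B(z,\gamma)$ contains $z$ unless it is empty.

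### 3.3 The Two Corrections Are Necessary

Lemma 3.3 does not involve the distance function, so it suffices to argue with ultra-spaces. Let $\mathbf 2$ be the locale $\{0<1\}$, and let $T=\{s,t\}$ carry the discrete metric with values in $\mathbf 2$. A map $1\to(E,M,e)$ is a pair $(p,\varepsilon)$ with $e(p,p)\le\varepsilon$.

**Proposition 3.5.** *The category $\mathbf V$ is not cartesian closed.*

*Proof.* Let $P$ be one point with self-distance $0\in\mathbf 2$, and suppose that $(E,M,e)$ is an exponential $T^T$. Since self-distances vanish, there are $|E||M|$ maps $1\to E$ and $|E||M|^2$ maps $P\to E$.

For a constant function $T\to T$, the error bound is arbitrary. For a bijection, it is forced exactly when the radius in $T$ is $1$. Hence there are $2\cdot2^4+2\cdot2^2=40$ maps $T\to T$, and $2\cdot2^8+2\cdot2^4=544$ maps $P\times T\to T$. This gives $|M|=544/40$, which is not an integer. ∎

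The reflexive relations of [8] are also subject to a condition $(\star\star)$, which we have not imposed. Its instance $\alpha=\beta$ reads $\beta\le0$. Imposing it would therefore leave only spaces with at most one point in $\mathbf V$.

**Proposition 3.6.** *With (S$_0$) in place of (S), the category $\mathsf p\mathbf V$ is not cartesian closed.*

*Proof.* Let $X=\{x,y\}$ over $\mathbf 2$, with $a(y,y)=0$ and all other distances $1$. This ultra-space satisfies (S$_0$). Let $f,g:X\to X$ be the two functions sending $y$ to $x$. Every non-empty ball contains $y$, so $\mathsf Df$ and $\mathsf Dg$ equal $1$ on every non-empty ball.

Suppose that $(E,M,e)$ is an exponential $X^X$. The transposes of $(f,1)$ and $(g,1)$ determine points $p,q\in E$. These are distinct, because evaluation recovers $f$ and $g$ from them. The map $(p,e(p,p)):1\to E$ is the transpose of some $(f,\varphi)$, and $\varphi$ equals $1$ on non-empty balls by Lemma 3.1.

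Define $(h,\theta):T\times X\to X$ to be $(f,\varphi)$ over $s$ and $(g,1)$ over $t$, independently of the radius in $T$. It is a map, because $\theta$ equals $1$ on non-empty balls. Let $(H,\chi):T\to E$ be its transpose. Precomposing with $(s,1),(t,1):1\to T$ and using uniqueness of transposes, we get
$$Hs=p,\qquad\chi(s,1)=e(p,p),\qquad Ht=q .$$
Hence $e(p,q)\le e(p,p)$. Exchanging $f$ and $g$ gives $e(p,q)\le e(q,q)$, so $E$ violates (S$_0$). ∎

## 4 Metrizability

In this section we extract numerical distances from (2), and show why the ultra-metric law is needed.

### 4.1 Lifting the Euclidean Metric

Let $(X,L,a)$ be an ultra-space and $F:L\to Q$ a monotone function into a quantale. For $A\subseteq X$, put $\operatorname{diam}A=\bigvee_{x,y\in A}a(x,y)$ and $\|A\|=F(\operatorname{diam}A)$. Adapting [5], we call $F$ *submodular on $X$* if
$$\|A\cup A'\|\le\|A\|+(\|A'\|\ominus\|C\|)\qquad\text{whenever }\emptyset\ne C\subseteq A\cap A'.\tag{4}$$
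For a set $A$ of functions, we write $A\cdot B=\{fy\mid f\in A,\ y\in B\}$.

**Proposition 4.1.** *Submodularity passes to products and exponentials, with the functions $F$ applied coordinatewise. If $F$ is submodular, then $p=F\circ a$ satisfies*
$$p(x,x)\le p(x,y)=p(y,x),\qquad p(x,z)\le p(x,y)+(p(y,z)\ominus p(y,y)),$$
*and $m(x,y)=(p(x,y)\ominus p(x,x))+(p(x,y)\ominus p(y,y))$ is a pseudo-metric.*

*Proof.* In a product, the coordinates of $\|A\|$ are the $\|\pi_iA\|$. In an exponential, they are the $\|A\cdot B(x,\alpha)\|$, by (2). These operations on $A$ preserve unions and inclusions. They also preserve non-emptiness, unless the ball is empty. In that case the coordinate does not depend on $A$, and (4) is trivial. So (4) holds in every coordinate.

The first law for $p$ is inherited from $a$. The second follows from (4) for $A=\{x,y\}$, $A'=\{y,z\}$ and $C=\{y\}$. Put $r(x,y)=p(x,y)\ominus p(x,x)$. Then
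$$p(x,z)\le p(x,y)+r(y,z)\le p(x,x)+r(x,y)+r(y,z),$$
so $r$ satisfies the triangle inequality. It remains to note that $r(x,x)=0$ and $m(x,y)=r(x,y)+r(y,x)$. ∎

Let $\mathcal I$ be the complete lattice of compact real intervals, together with $\emptyset$ and $\mathbb R$. Taking $a(x,y)$ to be the interval with endpoints $x$ and $y$ makes $\mathbb R$ an object of $\mathbf U$. Length is submodular on it, by inclusion–exclusion for intersecting intervals.

Every function $f:\mathbb R^n\to\mathbb R$ gives a map $(f,\mathsf Df)$. The standard interpretation in a cartesian closed category [6] therefore models the simply typed λ-calculus over any real primitives.

**Corollary 4.2.** *Every simple type over $\mathbb R$ carries a separated partial metric $p$ and a separated metric $m/2$, with values in a power of $[0,\infty]$. Both are the Euclidean metric at the base type.*

*Proof.* Only separation remains. We claim that for distinct points $u,v$ there is a coordinate at which $a(u,u)$ and $a(v,v)$ are distinct singletons. This holds for $\mathbb R$, passes to products, and passes to exponentials by (3). At that coordinate $a(u,v)$ contains both singletons, so $p(u,v)>0=p(u,u)$ and $m(u,v)>0$. ∎

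Where the values are finite, $m(f,g)=2p(f,g)-p(f,f)-p(g,g)$. This is the formula proposed in [8] for $\mathbf V$.

### 4.2 A Converse

A partial metric in the sense of [8] need not be symmetric. It satisfies $b(u,u),b(v,v)\le b(u,v)$, the transitivity law of Proposition 4.1, and
$$b(u,v)=b(u,u)+(b(u,v)\ominus b(u,u)).$$
A quantale is *Heyting* if there is always a least $\delta$ with $\alpha\le\beta\vee\delta$, written $\alpha\Leftarrow\beta$. The test functions below are adapted from [8, Lemma 5.3].

**Proposition 4.3.** *Let $(X,Q,a)$ and $(Y,R,b)$ be partial metric spaces, with $|X|\ge2$. Suppose that one of the following holds:*

1. *$d^{\mathbf Q}$ is a partial metric;*
2. *$R$ is Heyting, and $e(f,g)=d^{\mathbf Q}(f,g)\Leftarrow d^{\mathbf Q}(f,f)$ satisfies the triangle inequality.*

*Then $b(u,w)\le b(u,v)\vee b(v,w)$ for all $u,v,w\in Y$.*

*Proof.* Fix $x_0\ne x_1$ and evaluate all distances at $(x_0,a(x_0,x_1))$, whose ball contains both points. Let $[u,v]$ send $x_0$ to $u$ and every other point to $v$, and put $\bar u=[u,u]$.

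In case 1, take $h=[v,u]$. Then $b(v,u)=d^{\mathbf Q}(h,h)\le d^{\mathbf Q}(\bar u,h)=b(u,v)$. As $u,v$ are arbitrary, equality holds. Transitivity through $h$ now gives
$$b(u,w)\le d^{\mathbf Q}(\bar u,\bar w)\le d^{\mathbf Q}(h,\bar w)=b(u,v)\vee b(v,w).$$

In case 2, take $f=[u,v]$. Then $d^{\mathbf Q}(f,\bar v)=d^{\mathbf Q}(f,f)=b(u,v)$, so $e(f,\bar v)=0$. Hence $e(f,\bar w)\le e(\bar v,\bar w)\le b(v,w)$, and
$$b(u,w)\le d^{\mathbf Q}(f,f)\vee e(f,\bar w)\le b(u,v)\vee b(v,w).\qquad∎$$

Injectivity, which is assumed in [8], is needed only to turn this into a statement about $R$. Let $Y$ be an injective symmetric metric space with $b(u,w)=\alpha+\beta$. Adjoin a point at distance $(b(y,u)+\alpha)\wedge(b(y,w)+\beta)$ from each $y$. A non-expansive retraction sends it to some $v$ with $b(u,v)\le\alpha$ and $b(v,w)\le\beta$. Proposition 4.3 then gives $\alpha+\beta=\alpha\vee\beta$.

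## 5 The Locally Lipschitz Condition

In this section we examine the further claim [8, Proposition 6.1] that separated symmetric metric spaces and locally Lipschitz maps form a cartesian closed category. We do not treat its pseudo-metric variant.

Each quantale now comes with a down-closed submonoid of *finite* elements, which contains all distances. Around each $x$, a map must satisfy $b(fy,fz)\le\varphi_x(\alpha)$ for $y,z\in B(x,\delta_x)$ with $a(y,z)\le\alpha$. Here $\varphi_x$ is additive and preserves finiteness, and $\delta_x\gg0$.

If $\ll$ is the way-below relation of $\le$, then $0\ll0$. Every function qualifies, with $\delta_x=0$ and $\varphi_x=0$. The category is then equivalent to $\mathbf{Set}$, and the claim is immediate.

If instead $\delta\gg0$ is read so as to mean $\delta>0$ on $[0,\infty]$, the maps do not compose. Let $\mathbb R'$ be the reals with distinct points at distance $2$ in the locale $\{0<1<2\}$, all of whose elements are finite. The identity $\mathbb R\to\mathbb R'$ qualifies, with $\varphi_x(\alpha)=2$ for $\alpha>0$. Every function $\mathbb R'\to\mathbb R$ qualifies, with $\delta_x=1$. Their composites include the discontinuous functions $\mathbb R\to\mathbb R$, which do not qualify.

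A non-trivial version is obtained by using bounded sets in place of neighbourhoods. Equip each space with a family $\mathcal B$ of *bounded* sets of finite diameter, containing the singletons and closed under subsets and finite unions. A *constant* is a monotone monoid homomorphism between quantales that preserves finiteness.

A set $A$ of functions is *equi-Lipschitz* if, for each bounded $B$, the set $A\cdot B$ is bounded and some constant $\varphi$ satisfies
$$b(fx,fx')\le\varphi(a(x,x'))\qquad(f\in A,\ x,x'\in B).$$
The morphisms are the functions $f$ for which $\{f\}$ is equi-Lipschitz. By compactness, the morphisms $\mathbb R^n\to\mathbb R$, for the usual bounded sets, are exactly the locally Lipschitz functions.

**Proposition 5.1.** *This category is cartesian closed.*

*Proof.* Products are coordinatewise, a set being bounded when its projections are. On the set of morphisms $X\to Y$, put
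$$d(f,g)(B)=\bigvee_{x\in B}b(fx,gx)\qquad(B\in\mathcal B_X).$$
This is a separated symmetric metric in a power of the quantale of $Y$, with finiteness defined coordinatewise. Take the equi-Lipschitz sets as bounded. They are closed under finite unions, by adding constants. They have finite diameter, since $(\operatorname{diam}A)(B)\le\operatorname{diam}(A\cdot B)$.

Evaluation is a morphism: on $A\times B$ it has bounded image and satisfies
$$b(fx,gx')\le d(f,g)(B)+\varphi(a(x,x')).$$
Conversely, let $h:Z\times X\to Y$ be a morphism and let $C\subseteq Z$ be bounded. Choose a constant $\theta_B$ for $h$ on each $C\times B$. The constants $\theta_B(0,-)$ show that $\lambda h(C)$ is equi-Lipschitz. The function $\gamma\mapsto(\theta_B(\gamma,0))_B$ is a constant for $\lambda h$ on $C$. So $\lambda h$ is a morphism, and it is the only possible transpose. ∎

## 6 Related Works

Error bounds that depend on the input come from differential logical relations [1], where a cartesian closed category is also constructed. Dal Lago, Hoshino and Pistone [2] prove closure for quasi-quasi-metric spaces, which are not symmetric. Remark 3.2 is a variant of these constructions. Neither work concerns valuation spaces.

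The closest source for our argument is the work of Geoffroy and Pistone [5], who measure functions by diameters and obtain a lax-closed category. Formula (2) for real functions appears as an example in [8]. What we add is its use as the general definition, which makes currying an identity and symmetry immediate.

The transitivity check in Proposition 3.2 is the usual one for partial equivalence relations. Ultra-spaces over a locale are the Ω-sets of [3] with the order reversed, and the passage from $p$ to $m$ is due to Matthews [7]. The embedding in Lemma 3.3 is the standard representation of a lattice by sets. Proposition 5.1 follows the classical construction of bornological function spaces; see [4].

## 7 Conclusion

Cartesian closure of valuation spaces reduces to the identity $\mathsf D(\lambda h)=\lambda(\mathsf Dh)$ and to the existence of one injective valuation on each lattice. Self-distances must be allowed in the lattice, and can be subtracted once lengths have been taken. A natural next question is whether the same description by diameters accommodates recursion and effects.
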